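\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{tmain}{Theorem \ref{t:main}}
\newtheorem*{thom}{Theorem \ref{t:hom}}
\newtheorem*{tscale}{Theorem \ref{t:scale}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
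\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{\bfseries Ultralocal horizon algebras are free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Null quantization, and with it Wall's proof of the generalized second law, requires a net of algebras on a null hypersurface which factorizes over the null generators. Free fields provide such nets, and it has been open whether interactions in spacetime dimension $d\geq3$ can provide others. We show that they cannot. Every graded-local, ultralocal net with positive null energy, a unique vacuum and no degrees of freedom on individual generators is generated by free Bose and Fermi fields. No fields, stress tensor or conformal symmetry are assumed. On a null plane in Minkowski space, the half-line algebras are classified by the number of bosons and the number of fermions. As an application, a scale invariant theory in $d\geq3$ with the Bisognano--Wichmann and Haag--Swieca properties admits a null quantization only if it describes free massless particles. The main tool is an estimate on local operators at bounded null energy, obtained from Connes cocycle flow.
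\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

The idea of quantizing a field theory on a null hypersurface goes back to Dirac \cite{Dirac}. Its appeal is that the vacuum has no correlations between different null generators, so the theory looks like a continuous tensor product of chiral theories, one on each light ray. This picture underlies Wall's proof of the generalized second law \cite{Wall} and the first proof of the quantum null energy condition \cite{BFKLW}.

Wall isolated what is needed in four axioms for the horizon algebra: determinism, ultralocality, local Lorentz symmetry and stability. He verified them for free fields and for two-dimensional conformal field theories, and left open their status for interacting theories in higher dimensions \cite[\S\S2.3, 5]{Wall}. In two dimensions there is only one generator, and it can carry an arbitrary chiral theory. One might therefore expect a large supply of horizon algebras in $d\geq3$ as well. The same issue arises in Schroer's lightfront holography \cite{Schroer02}, where the algebras are defined by intersections and are expected to form a transversely extended chiral theory. The problem of finding pointlike generators for them in the interacting case is left open in \cite{Schroer05}.

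Earlier work gives partial information. Restrictions of Wightman fields to null planes were studied in \cite{LKS,SS,Driessler}. The transverse factorization of the vacuum is known to follow from positivity of the energy \cite{Driessler,Schroer02}. Morinelli, Tanimoto and Wegener \cite{MTW} analyzed the null plane algebras of the free scalar field in detail. Bousso, Casini, Fisher and Maldacena \cite{BCFM} argued, from the twists of local fields, that interacting conformal theories have no operators on null surfaces. None of these results determines which nets of von Neumann algebras satisfy the axioms.

Here we solve this classification problem. A \emph{horizon net} (Definition \ref{d:net}) assigns a von Neumann algebra $\N(I,B)$ to each interval $I$ of the affine parameter and each set $B$ of generators. It is graded-local, additive in $B$, and covariant under null translations with positive generator and unique vacuum $\Om$, and it has no degrees of freedom on individual generators. In the following statement, whose notation is explained in Section \ref{s:prelim}, $\h$ is the space of vectors which decompose additively over every partition of the set of generators, $Q$ is the projection onto $\h$, and $\cR(H)$ is the algebra generated by the free fields over a real subspace $H\subseteq\h$.

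\begin{thm}\label{t:main}
Let $\N$ be a horizon net on $\cH$. There is a unitary identification of $\cH$ with the Bose--Fermi Fock space over $\h$ under which $\Om$ is the Fock vacuum, the null translations are second quantized, and
$$\N(I,B)=\cR(H(I,B)),\qquad H(I,B):=\overline{\{Qx\Om\mid x=x^*\in\N(I,B)\}},$$
for all $I$ and $B$.
\end{thm}

Section \ref{s:wall} shows how Wall's form of the axioms leads to a horizon net. On a null plane there are also transverse translations, and the classification becomes explicit. In particular, an ultralocal lightfront algebra has pointlike generators, and their commutators are c-numbers.

\begin{thm}\label{t:hom}
Let $\N$ be a homogeneous horizon net over $\R^{d-2}$, $d\geq3$. There are unique $\nu_0,\nu_1\in\{0,1,\dots,\infty\}$ such that $\cH$ is the vacuum Fock space of $\nu_0$ real Bose fields $J_j$ and $\nu_1$ real Fermi fields $\Psi_j$, covariant under translations, with
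\begin{align*}
[J_j(v,y),J_k(v',y')]&=i\delta_{jk}\,\delta'(v-v')\,\delta(y-y'),\\
\{\Psi_j(v,y),\Psi_k(v',y')\}&=\delta_{jk}\,\delta(v-v')\,\delta(y-y'),
\end{align*}
and each $\N((a,\infty),B)$ is generated by these fields smeared in $(a,\infty)\times B$.
\end{thm}

These theorems concern the algebra on the hypersurface. In general an interaction could still be present in the generator of translations off it, as is expected in superrenormalizable models. Our last result excludes this at a fixed point of the renormalization group.

\begin{thm}\label{t:scale}
Let $\A$ be a Poincar\'e and dilation covariant net in dimension $d\geq3$ with the Bisognano--Wichmann property and Haag--Swieca compactness. If $\A$ admits a null quantization, then its Poincar\'e representation is the second quantization of a representation of mass zero, and all of its wedge algebras are second quantization algebras.
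\end{thm}

Continuous tensor products are in general far from Gaussian. They need not have a Fock structure at all, as in the black noises of \cite{Tsirelson}. Those that do can have a Poisson part \cite{AW}, as in Klauder's ultralocal models \cite{Klauder}. We show that locality \emph{along} the generators rules out both possibilities. For the first we use a Paley--Wiener argument. For the second we use Connes cocycle flow, which brings any state of bounded energy close to the vacuum on a half-line without changing it on the complementary half-line. As Ceyhan and Faulkner discovered \cite{CF}, this costs only a bounded amount of null energy.

Section \ref{s:prelim} collects the facts we need on modular theory and Fock space, and introduces horizon nets. Theorem \ref{t:main} is proved in Section \ref{s:free}. Section \ref{s:plane} treats null planes and contains the proofs of Theorems \ref{t:hom} and \ref{t:scale}. Section \ref{s:outlook} lists some remaining questions.

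\section{Preliminaries}\label{s:prelim}

Hilbert spaces are separable, and inner products are linear in the second variable.

\subsection{Modular theory}\label{s:modular}

We use three standard results, due respectively to Takesaki \cite[Theorem IX.4.2]{T2}, Connes \cite[Theorem VIII.3.3]{T2} and Borchers \cite{Borchers}.

\begin{thm}\label{t:modular}
Let $\Om$ be a separating unit vector for a von Neumann algebra $\M$, with vector state $\om$ and modular group $\sigma$.
\begin{enumerate}
\item A von Neumann subalgebra $\mathcal L\subseteq\M$ is $\sigma$-invariant if and only if it is the range of a normal $\om$-preserving conditional expectation. In that case the expectation commutes with $\sigma$, and $\mathcal L=\{x\in\M\mid x\Om\in\overline{\mathcal L\Om}\}$.
\item For every faithful normal state $\varphi$, the cocycle $u_s=[D\om:D\varphi]_s$ consists of unitaries in $\M$, and $\sigma_s=\mathrm{Ad}(u_s)\circ\sigma^\varphi_s$.
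\item Suppose $\Om$ is also cyclic, with modular operator $\Delta$. If $P\geq0$, $P\Om=0$, and $e^{iaP}\M e^{-iaP}\subseteq\M$ for $a\geq0$, then $\Delta^{-is}P\Delta^{is}=e^{2\pi s}P$.
\end{enumerate}
\end{thm}

If $\varphi$ is the state of a vector $\xi$, then (2) and the invariance of $\varphi$ under $\sigma^\varphi$ give
\begin{equation}\label{e:flow}
\la u_s\xi,y\,u_s\xi\ra=\la\xi,\sigma_{-s}(y)\xi\ra,\qquad y\in\M;
\end{equation}
see \cite{BCRS} and \cite[Remark 2.2]{CK}.

\subsection{Second quantization}\label{s:fock}

A \emph{grading} of a Hilbert space is a self-adjoint unitary $\Theta$. Vectors and operators are \emph{homogeneous} if they are even or odd. Two $\mathrm{Ad}\,\Theta$-invariant algebras \emph{graded commute} if their homogeneous elements anticommute when both are odd and commute otherwise.

For a graded space $\h=\h^0\oplus\h^1$, let $\F(\h)$ be the tensor product of the symmetric Fock space over $\h^0$ and the antisymmetric Fock space over $\h^1$. We write
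$$\xi_1\odot\dots\odot\xi_m=a^*(\xi_1)\cdots a^*(\xi_m)\Om .$$
This product is graded commutative, and defines a map $\h^{\otimes m}\to\F(\h)$ of norm at most $\sqrt{m!}$. For homogeneous $\xi$, the field $\phi(\xi)=a^*(\xi)+a(\xi)$ is essentially self-adjoint on the finite-particle vectors, and is bounded if $\xi$ is odd. Any space of finite-particle vectors which meets each $m$-particle space in a dense subspace is a core for it.

For a closed real subspace $H\subseteq\h$ invariant under the grading, $\cR(H)$ denotes the von Neumann algebra generated by the resolvents of $\phi(\xi)$, with $\xi\in H$ homogeneous. These resolvents depend strongly continuously on $\xi$, and
\begin{equation}\label{e:cyclic}
\overline{\cR(H)\Om}=\F(\overline{H+iH}).
\end{equation}

\subsection{Horizon nets}\label{s:nets}

Let $Y$ be a set, whose points label the null generators, and fix a Boolean algebra of subsets of $Y$. The letters $B,C$ denote its elements. A \emph{partition} $\cP$ is a finite partition of $Y$ into such sets, called cells. Limits over $\cP$ are taken along refinement. Unless stated otherwise, $I$ and $J$ are bounded open intervals.

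Consider von Neumann algebras $\N(I,B)$ on a graded Hilbert space $\cH$, invariant under $\mathrm{Ad}\,\Theta$ and with $\N(I,\emptyset)=\C1$, together with an even unit vector $\Om$ and its state $\om$. The algebra of an unbounded interval is the one generated by its bounded subintervals. Put $\N(I)=\N(I,Y)$, and let $p_B$ be the projection onto $\cH_B:=\overline{\N(\R,B)\Om}$.

\begin{defn}\label{d:net}
We call $\N$ a \emph{horizon net} if the following hold.
\begin{itemize}
\item[(H1)] (Locality) $\N(I,B)$ increases with $I$ and with $B$. The algebras $\N(I,B)$ and $\N(J,C)$ graded commute if $I\cap J=\emptyset$ or $B\cap C=\emptyset$.
\item[(H2)] (Ultralocality) $\N(I,B\cup C)=\N(I,B)\vee\N(I,C)$.
\item[(H3)] (Stability) $\cH_Y=\cH$, and there is a unitary group $U(a)=e^{iaP}$ with $P\geq0$ and $\ker P=\C\Om$ such that $\alpha_a=\mathrm{Ad}\,U(a)$ maps $\N(I,B)$ onto $\N(I+a,B)$. It commutes with $\Theta$.
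\item[(H4)] (Continuity) For every $\xi\perp\Om$ we have $\lim_{\cP}\max_{B\in\cP}\norm{p_B\xi}=0$.
\end{itemize}
\end{defn}

Condition (H4) is where $d\geq3$ enters. On a null plane it is automatic (Lemma \ref{l:H4}). We write $e_R$ for the spectral projection of $P$ for $[0,R]$, and say that $\xi$ has \emph{bounded energy} if $e_R\xi=\xi$ for some $R$. Throughout,
$$\M:=\N((0,\infty)).$$

The next lemma consists of known facts (cf.\ \cite{Driessler,Schroer02}). We give the proof to fix the graded conventions. It uses (H2) only for $I=\R$.

\begin{lem}\label{l:basic}
Let $\N$ satisfy (H1)--(H3).
\begin{enumerate}
\item If $J$ is a half-line, then $\overline{\N(J,B)\Om}=\cH_B$. Every nonzero vector of bounded energy is cyclic and separating for $\M$.
\item For disjoint $B_1,\dots,B_r$, the map $x_1\Om\otimes\dots\otimes x_r\Om\mapsto x_1\cdots x_r\Om$, where $x_j\in\N(\R,B_j)$, extends to a unitary from $\bigotimes_j\cH_{B_j}$ onto $\cH_{B_1\cup\dots\cup B_r}$.
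\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $x\alpha_t(y)=\pm\alpha_t(y)x$ for all $t$, with a fixed sign. Then $\om(x\alpha_t(y))$ is the Fourier transform of a measure supported both in $[0,\infty)$ and in $(-\infty,0]$. As $\ker P=\C\Om$, we get
\begin{equation}\label{e:product}
\om(xy)=\om(x)\om(y).
\end{equation}

(1) For $y\in\N(\R)'$, equation \eqref{e:product} gives $y\Om=\om(y)\Om$, so $y$ is a scalar. Thus $\N(\R)$ is irreducible. Let $\xi$ have bounded energy, let $\eta\perp\N(J,B)\xi$, and let $x\in\N(I,B)$. The function $t\mapsto\la\eta,U(t)xU(-t)\xi\ra$ extends analytically to the upper half-plane and vanishes on a half-line, so it vanishes identically. Hence $\overline{\N(J,B)\xi}=\overline{\N(\R,B)\xi}$, which proves both assertions about cyclicity. Let $Z=(1+i\Theta)/(1+i)$. Graded locality gives $Z\N((-\infty,0))Z^*\subseteq\M'$. Since $Z^*\xi$ also has bounded energy, a nonzero $\xi$ is cyclic for $\M'$.

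(2) Let $x_j,y_j\in\N(\R,B_j)$ be homogeneous. In $\om(x_r^*\cdots x_1^*y_1\cdots y_r)$, move $x_1^*y_1$ to the left and apply \eqref{e:product}. A sign can appear only if $x_1^*y_1$ is odd, in which case $\om(x_1^*y_1)=0$. By induction the expression equals $\prod_j\om(x_j^*y_j)$. The map is therefore isometric, and it is onto by ultralocality.
\end{proof}

We denote the image of $\xi_1\otimes\dots\otimes\xi_r$ by $\xi_1\cdots\xi_r$. This product of vectors from disjoint sets is associative and graded commutative, has unit $\Om$, and is preserved by $U(a)$ and $\Theta$. Moreover,
\begin{equation}\label{e:module}
x(\xi\cdot\eta)=(x\xi)\cdot\eta,\qquad x\in\N(\R,B),\ \xi\in\cH_B,\ \eta\in\cH_{B^c}.
\end{equation}
It follows that the projections $p_B$ commute with each other and with $U$, and that $\N(\R,B)$ acts faithfully on $\cH_B$.

For $y\in\N(I,B)$ and $z\in\N(I,B^c)$, equation \eqref{e:module} gives $p_Byzp_B=\om(z)yp_B$. By (H2), such products $yz$ span a $\sigma$-weakly dense subspace of $\N(I)$. Hence
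\begin{equation}\label{e:E}
E_B(x)p_B=p_Bxp_B
\end{equation}
defines a normal $\om$-preserving conditional expectation $E_B:\N(I)\to\N(I,B)$. It preserves parity, satisfies $E_B(x)\Om=p_Bx\Om$, and equals $\om(\cdot)1$ on $\N(I,B^c)$.

Put $\cH_B^\circ=\cH_B\ominus\C\Om$. Each partition gives an orthogonal decomposition
\begin{equation}\label{e:decomp}
\cH=\bigoplus_{S\subseteq\cP}\ \bigotimes_{B\in S}\cH_B^\circ .
\end{equation}
Let $K_\cP$ be the operator which equals $|S|$ on the summand indexed by $S$; it counts the excited cells. The operators $K_\cP$ commute, increase under refinement, and have kernel $\C\Om$. Therefore the projections
$$Q_\cP:=1_{\{K_\cP=1\}}=\sum_{B\in\cP}(p_B-p_\emptyset)$$
decrease to a projection $Q$, which commutes with $U$, $\Theta$ and every $p_B$. Its range $\h$ is called the \emph{first chaos} in the theory of continuous products \cite{AW,Tsirelson}. With $\h_B=p_B\h$, we have $\h=\bigoplus_{B\in\cP}\h_B$ for every $\cP$.

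\section{Free fields from Connes cocycle flow}\label{s:free}

Fix a horizon net $\N$. We prove an estimate at bounded energy in \S\ref{s:energy}, identify $\cH$ with a Fock space in \S\ref{s:chaos}, and combine the two in \S\ref{s:algebras}.

\subsection{Local operators at bounded energy}\label{s:energy}

Since $\Om$ is separating for $\N(I)$, a contraction in $\N(I)$ which is small on $\Om$ is small on any fixed vector. We need this to hold uniformly over all unit vectors of energy at most $R$, although these do not form a compact set.

The first step is a form of the Ceyhan--Faulkner bound on the null energy along cocycle flow \cite{CF}. The proof below compares the two commuting factors of the modular flow, in the spirit of Hollands and Longo \cite{HL}.

\begin{lem}\label{l:flow}
Let $\xi=e_R\xi$ be a unit vector, and let $u_s=[D\om:D\om_\xi]_s\in\M$ be the cocycle of the two vector states on $\M$. Then $\norm{P^{1/2}u_s\xi}^2\leq2R$ for $s\leq0$, and
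$$\lim_{s\to-\infty}\la u_s\xi,y\,u_s\xi\ra=\om(y),\qquad y\in\M.$$
\end{lem}

\begin{proof}
The cocycle is defined by Lemma \ref{l:basic}(1). Let $\Delta$ be the modular operator of $(\M,\Om)$. Fix $s\leq0$, and put $u=u_s$ and $\eta=\Delta^{is}\xi$. Theorem \ref{t:modular}(3) gives $e_R\eta=\eta$. By \eqref{e:flow}, the cyclic vectors $u\xi$ and $\eta$ induce the same state on $\M$. Hence $\eta=u'u\xi$ for a unitary $u'\in\M'$.

For $a\geq0$ the operator $\alpha_a(u)\in\M$ commutes with $u'$. Thus $\la\eta,\alpha_a(u)u'\xi\ra=\la u\xi,\alpha_a(u)\xi\ra$, that is,
$$\la U(-a)\eta,\,uU(-a)u'\xi\ra=\la u\xi,\,U(a)uU(-a)\xi\ra .$$
Replace $U(-a)\eta$ by $\eta=uu'\xi$ on the left, and $U(-a)\xi$ by $\xi$ on the right. Each replacement causes an error of at most $aR$, so
$$|\la u\xi,U(a)u\xi\ra-\la u'\xi,U(-a)u'\xi\ra|\leq2aR .$$
Let $\mu$ be the sum of the spectral measures of $P$ in $u\xi$ and in $u'\xi$. Taking imaginary parts gives $\int\sin(ak)\,d\mu(k)\leq2aR$. Integrating against $\lambda^2e^{-\lambda a}\,da$ over $a>0$ gives
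$$\int_{[0,\infty)}\frac{\lambda^2k}{\lambda^2+k^2}\,d\mu(k)\leq2R .$$
The energy bound follows by monotone convergence as $\lambda\to\infty$.

By Theorem \ref{t:modular}(3), $\la\zeta,\Delta^{ir}\zeta'\ra=0$ for large $|r|$ whenever $\zeta$ and $\zeta'$ have $P$-spectrum in a compact subset of $(0,\infty)$. Hence $\Delta^{ir}\to p_\emptyset$ weakly as $|r|\to\infty$. For $y\in\M$ and $b,c\in\M'$ we obtain
$$\la b\Om,\sigma_r(y)c\Om\ra=\la c^*b\Om,\Delta^{ir}y\Om\ra\longrightarrow\om(y)\la b\Om,c\Om\ra .$$
So $\sigma_r(y)\to\om(y)1$ weakly, and \eqref{e:flow} gives the second assertion.
\end{proof}

\begin{prop}\label{p:uniform}
Let $I$ have length $L$, and let $x\in\N(I)$ be a homogeneous contraction. For all $R,\beta>0$,
$$\norm{xe_R}\leq\sqrt{2\beta R}+\norm{x\Om}^{\theta},\qquad\theta=\frac1\pi\arctan\frac\beta L .$$
In particular, for fixed $I$ and $R$, $\norm{xe_R}\to0$ as $\norm{x\Om}\to0$, uniformly over such $x$.
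\end{prop}

\begin{proof}
By covariance we may take $I=(-L,0)$. Let $\xi=e_R\xi$ be a unit vector, and let $\zeta_s=u_s\xi$, $s\leq0$, be as in Lemma \ref{l:flow}. The even operator $x^*x$ commutes with $\M$, so $\norm{x\xi}=\norm{x\zeta_s}$. Since $(1-e^{-k})^2\leq k$ for $k\geq0$,
\begin{equation}\label{e:split}
\norm{x\xi}\leq\norm{(1-e^{-\beta P})\zeta_s}+\norm{xe^{-\beta P}\zeta_s}\leq\sqrt{2\beta R}+\norm{xe^{-\beta P}\zeta_s}.
\end{equation}
For a unit vector $\chi$, the function $f(z)=\la\chi,xe^{izP}\zeta_s\ra$ is continuous and bounded by $1$ on the closed upper half-plane, and analytic in its interior. Hence $\log|f(i\beta)|\leq\int\log|f|\,d\gamma$, where $d\gamma(t)=\beta\,dt/\pi(t^2+\beta^2)$. The half-line $t\leq-L$ has $\gamma$-measure $\theta$. Discard the rest of the integral, which is nonpositive, apply Jensen's inequality, and take the supremum over $\chi$. This gives
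$$\norm{xe^{-\beta P}\zeta_s}\leq\bigg(\frac1\theta\int_{-\infty}^{-L}\norm{\alpha_{-t}(x)\zeta_s}\,d\gamma(t)\bigg)^{\theta}.$$
For $t\leq-L$ we have $\alpha_{-t}(x)\in\M$. By Lemma \ref{l:flow} the integrand therefore tends to $\norm{x\Om}$ as $s\to-\infty$. Dominated convergence and \eqref{e:split} finish the proof.
\end{proof}

\subsection{The Fock structure}\label{s:chaos}

We next show that the number of excited cells stays bounded in probability as the partition is refined.

\begin{lem}\label{l:PW}
Let $I$ have length $L$, and let $x\in\N(I)$ be self-adjoint and homogeneous, with $\om(x)=0$. Then $\norm{e_rx\Om}^2=O(r)$ as $r\to0$. If $\norm{e_rx\Om}^2=O(r^m)$ for an integer $m\geq1$, then
$$\norm{e_Rx\Om}^2\leq\frac{(LR)^m}{m!}\norm{x\Om}^2,\qquad R>0 .$$
\end{lem}

\begin{proof}
Let $\mu$ be the spectral measure of $P$ in $x\Om$. It is carried by $(0,\infty)$, and its Fourier transform is $F(t)=\om(x\alpha_t(x))$. Let $\epsilon=1$ if $x$ is even and $\epsilon=-1$ if $x$ is odd. By locality, $g(t)=F(t)-\epsilon F(-t)$ vanishes for $|t|\geq L$. Also $|g|\leq2\norm{x\Om}^2$. Fourier inversion shows that $\mu$ has, on $(0,\infty)$, the density
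$$f(k)=\frac1{2\pi}\int_{-L}^Le^{-ikt}g(t)\,dt .$$
This function is smooth on $\R$, and $|f^{(m-1)}|\leq L^m\norm{x\Om}^2$. Both assertions follow from Taylor's theorem applied to $r\mapsto\int_0^rf(k)\,dk=\norm{e_rx\Om}^2$.
\end{proof}

\begin{lem}\label{l:tight}
For every $\xi\in\cH$ we have $\lim_{m\to\infty}\sup_\cP\norm{1_{\{K_\cP\geq m\}}\xi}=0$.
\end{lem}

\begin{proof}
Fix $\cP$, $m\geq1$ and an interval $I$ of length $L$, and put $T=1_{\{K_\cP\geq m\}}$. Let $\mathcal D$ be the $*$-algebra generated by the algebras $\N(I,B)$, $B\in\cP$. It is spanned by the products $y_1\cdots y_k$, $k\geq0$, of homogeneous elements from distinct cells with $\om(y_j)=0$. Let $\mathcal D_+$ and $\mathcal D_-$ be the spans of the products with $k\geq m$ and $k<m$, respectively. Both spaces are invariant under the adjoint and the grading. The projection $T$ fixes $\mathcal D_+\Om$ and annihilates $\mathcal D_-\Om$.

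The energies of different cells are nonnegative and add up. So the first part of Lemma \ref{l:PW}, applied to the real and imaginary parts of each $y_j$, gives
$$\norm{e_ry_1\cdots y_k\Om}\leq\prod_j\norm{e_ry_j\Om}=O(r^{k/2}).$$
Hence $\norm{e_ry\Om}^2=O(r^m)$ for all $y\in\mathcal D_+$.

A homogeneous self-adjoint $x\in\mathcal D$ can be written as $x_++x_-$, with $x_\pm\in\mathcal D_\pm$ homogeneous and self-adjoint. Then $x_+\Om=Tx\Om$, and the second part of Lemma \ref{l:PW} applied to $x_+$ yields $\norm{e_RTx\Om}^2\leq(LR)^m\norm{x\Om}^2/m!$. By (H2) and Kaplansky's density theorem, this inequality extends to all homogeneous self-adjoint $x\in\N(I)$. Since $T$ commutes with $e_R$,
$$\norm{Tx\Om}\leq\norm{(1-e_R)x\Om}+\bigg(\frac{(LR)^m}{m!}\bigg)^{1/2}\norm{x\Om}.$$
The right side does not depend on $\cP$. Let $m\to\infty$ and then $R\to\infty$. This proves the lemma for the vectors $x\Om$, which are total in $\cH$.
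\end{proof}

Let $G_\cP$ be the projection onto $\bigoplus_{S\subseteq\cP}\bigotimes_{B\in S}\h_B$. It acts on each summand of \eqref{e:decomp} by applying $Q$ to every factor.

\begin{prop}\label{p:fock}
We have $G_\cP\to1$ strongly. There is a unique unitary $\F(\h)\to\cH$ which maps the Fock vacuum to $\Om$ and satisfies
$$\xi_1\odot\dots\odot\xi_m\longmapsto\xi_1\cdots\xi_m$$
whenever $\xi_j\in\h_{B_j}$ with $B_1,\dots,B_m$ disjoint. Under it, $U(a)$, $\Theta$ and $p_B$ are the second quantizations of their restrictions to $\h$.
\end{prop}

\begin{proof}
Let $F_m$ be the decreasing limit of the projections $1_{\{K_\cP\leq m\}}$, with $F_{-1}=0$. Lemma \ref{l:tight} says that $F_m\uparrow1$. If $\cP'$ refines $\cP$, then on the summand $S$ of \eqref{e:decomp} the operator $K_{\cP'}$ is a sum of $|S|$ operators, one on each factor and each at least $1$. So $1_{\{K_{\cP'}\leq|S|\}}$ acts there by applying $Q_{\cP'}$ to every factor. Taking the limit over $\cP'$, we find
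$$G_\cP=\sum_{m\geq0}1_{\{K_\cP=m\}}F_m .$$
The $m$th term equals $F_m-1_{\{K_\cP\leq m-1\}}F_m$, which converges to $F_m-F_{m-1}$. Hence $G_\cP\to1$.

Let $\F_\cP\subseteq\F(\h)$ be the closed span of the vacuum and the $\odot$-products of vectors from distinct cells of $\cP$. It is also a copy of $\bigoplus_S\bigotimes_{B\in S}\h_B$, so the stated formula defines a unitary $\F_\cP\to G_\cP\cH$. These unitaries are compatible under refinement, because both products are multilinear and graded commutative.

It remains to show that $\bigcup_\cP\F_\cP$ is dense. For unit vectors $\xi_j\in\h$, expand $\xi_1\otimes\dots\otimes\xi_m$ using $\xi_j=\sum_{B\in\cP}p_B\xi_j$. The terms in which some cell is repeated have total squared norm at most
$$\sum_{j<k}\sum_{B\in\cP}\norm{p_B\xi_j}^2\norm{p_B\xi_k}^2,$$
which tends to $0$ by (H4). Therefore
\begin{equation}\label{e:offdiag}
\xi_1\odot\dots\odot\xi_m=\lim_\cP\sum_{B_1,\dots,B_m\in\cP\text{ distinct}}p_{B_1}\xi_1\odot\dots\odot p_{B_m}\xi_m ,
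\end{equation}
as required. The last assertion is immediate on products of vectors from distinct cells of a partition refining $\{B,B^c\}$.
\end{proof}

From now on we identify $\cH$ with $\F(\h)$. Then $\cH_B=\F(\h_B)$, and by continuity the two products agree on $\cH_B\times\cH_{B^c}$.

\subsection{The local algebras}\label{s:algebras}

Having a Fock space does not yet make the algebras free, since Poisson algebras also act on Fock space. Proposition \ref{p:uniform} is what distinguishes the two cases.

\begin{prop}\label{p:field}
Let $x\in\N(I)$ be self-adjoint and homogeneous, with $\om(x)=0$. Then
$$X_\cP(x):=\sum_{B\in\cP}E_B(x)\longrightarrow\phi(Qx\Om)$$
in the strong resolvent sense.
\end{prop}

\begin{proof}
We may assume $\norm x\leq1$. Write $\xi=Qx\Om$, $x_B=E_B(x)$ and $X_\cP=X_\cP(x)$. On the vacuum, $X_\cP\Om=Q_\cP x\Om\to\xi=\phi(\xi)\Om$.

Next let $\eta=e_R\eta\in\h$, and put $\eta_B=p_B\eta$ and $\xi_B=p_B\xi$. By \eqref{e:module},
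\begin{equation}\label{e:X}
X_\cP\eta=\sum_{B\neq C}(x_B\Om)\cdot\eta_C+\sum_Bx_B\eta_B .
\end{equation}
In the first sum, terms belonging to different sets $\{B,C\}$ are orthogonal. Replacing each $x_B\Om$ by $\xi_B$ therefore changes the sum by a vector of norm at most $\sqrt2\norm{Q_\cP x\Om-\xi}\norm\eta$. By \eqref{e:offdiag}, the first sum converges to $a^*(\xi)\eta$.

The component of the second sum along $\Om$ is $\la Q_\cP x\Om,\eta\ra\Om=a(\xi)\eta$. The remainder is an orthogonal sum of vectors in the spaces $\cH_B^\circ$. As $e_R\eta_B=\eta_B$, its squared norm is at most
$$\sum_{B\in\cP}\norm{x_B\eta_B}^2\leq\max_{B\in\cP}\norm{x_Be_R}^2\,\norm\eta^2 .$$
The $x_B$ are homogeneous contractions in $\N(I)$, and $\max_B\norm{x_B\Om}=\max_B\norm{p_Bx\Om}\to0$ by (H4). Proposition \ref{p:uniform} shows that the remainder tends to $0$. Hence $X_\cP\eta\to\phi(\xi)\eta$.

Now let $\psi=\eta_1\cdots\eta_m$, where the $\eta_j\in\h$ are homogeneous, have bounded energy, and belong to distinct cells of a partition $\cP_0$. For $\cP$ refining $\cP_0$,
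$$X_\cP\psi=\sum_{C\in\cP_0}X_\cP(x_C)\psi,\qquad\phi(\xi)\psi=\sum_{C\in\cP_0}\phi(\xi_C)\psi,$$
where $X_\cP(x_C)\in\N(I,C)$ and $\xi_C=Qx_C\Om$. Given $C$, write $\psi=\pm\eta\cdot\psi'$, where $\psi'\in\cH_{C^c}$ and $\eta$ is either $\Om$ or the factor $\eta_j\in\h_C$. By \eqref{e:module} and the two cases above, applied to $x_C$,
$$X_\cP(x_C)\psi=\pm(X_\cP(x_C)\eta)\cdot\psi'\longrightarrow\pm(\phi(\xi_C)\eta)\cdot\psi'=\phi(\xi_C)\psi .$$
Thus $X_\cP\psi\to\phi(\xi)\psi$. By \eqref{e:offdiag}, these vectors $\psi$ span a core for $\phi(\xi)$. Convergence on a core implies strong resolvent convergence.
\end{proof}

\begin{tmain}
Let $\N$ be a horizon net on $\cH$. There is a unitary identification of $\cH$ with the Bose--Fermi Fock space over $\h$ under which $\Om$ is the Fock vacuum, the null translations are second quantized, and
$$\N(I,B)=\cR(H(I,B)),\qquad H(I,B):=\overline{\{Qx\Om\mid x=x^*\in\N(I,B)\}},$$
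for all $I$ and $B$.
\end{tmain}

\begin{proof}
The identification is that of Proposition \ref{p:fock}. Put $\cR=\cR(H(I,B))$, and consider only partitions which refine $\{B,B^c\}$.

If $x\in\N(I,B)$ is self-adjoint and homogeneous with $\om(x)=0$, then $X_\cP(x)\in\N(I,B)$. By Proposition \ref{p:field}, the resolvents of $\phi(Qx\Om)$ belong to $\N(I,B)$. These resolvents generate $\cR$, so $\cR\subseteq\N(I,B)$.

By Lemma \ref{l:basic}(1) and covariance, $\Om$ is separating for $\N(I)$. Let $\sigma$ be the modular group of $\om$ on $\N(I)$. It commutes with the grading, and by Theorem \ref{t:modular}(1) it commutes with every $E_C$. Hence $\sigma_t(x)\in\N(I,B)$ and $\sigma_t(X_\cP(x))=X_\cP(\sigma_t(x))$. Passing to the limit gives
$$\sigma_t\big((\phi(Qx\Om)-i)^{-1}\big)=(\phi(Q\sigma_t(x)\Om)-i)^{-1}.$$
So $\cR$ is $\sigma$-invariant.

By (H2), $\N(I,B)\Om$ lies in the closed span of the products $(y_1\Om)\cdots(y_m\Om)$, $m\geq0$, where $y_j\in\N(I,C_j)$, $\om(y_j)=0$, and the $C_j\subseteq B$ are distinct cells of $\cP$. The projection $G_\cP$ maps such a product to $Qy_1\Om\odot\dots\odot Qy_m\Om$, which belongs to $\overline{\cR\Om}$ by \eqref{e:cyclic}. Since $G_\cP\to1$, we conclude that $\N(I,B)\Om\subseteq\overline{\cR\Om}$. Theorem \ref{t:modular}(1) now gives $\N(I,B)\subseteq\cR$.
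\end{proof}

By Kaplansky's density theorem the conclusion extends to unbounded intervals. We write $H(I)=H(I,Y)$. Equation \eqref{e:E} shows that $H(I,B)=p_BH(I)$.

\begin{rem}
Neither (H4) nor (H2) can be omitted. Any chiral net, placed on a single generator, satisfies (H1)--(H3); this is the two-dimensional case. The fixed points of a free Bose horizon net under $\phi\mapsto-\phi$ satisfy, on their vacuum subspace, all the conditions except (H2). For a theory with a global symmetry, the theorem should therefore be applied to the field algebra. The observables are then its gauge invariant part.
\end{rem}

\subsection{Wall's form of the axioms}\label{s:wall}

In \cite[\S2.3]{Wall}, ultralocality is stated for complete generators, which is (H2) for $I=\R$ only. On the other hand, the vacuum there is thermal for the dilations of the affine parameter \cite[\S2.4]{Wall}, so the modular group of $\M$ preserves each $\N((0,\infty),B)$. This is enough for our purposes.

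\begin{prop}\label{p:wall}
Suppose that $\N$ satisfies (H1), (H3), (H4), and (H2) for $I=\R$, and that the modular group of $(\M,\Om)$ preserves every $\N((0,\infty),B)$. Let $\widehat\N((a,b),B)$ be the graded relative commutant of $\N((b,\infty),B)$ in $\N((a,\infty),B)$. Then $\widehat\N$ is a horizon net containing $\N$, and $\widehat\N((a,\infty),B)=\N((a,\infty),B)$. In particular, Theorem \ref{t:main} describes all the algebras $\N((a,\infty),B)$.
\end{prop}

\begin{proof}
We have $\N((a,b),B)\subseteq\widehat\N((a,b),B)\subseteq\N((a,\infty),B)$. So the two nets have the same right half-line algebras and the same projections $p_B$. It suffices to prove (H2) for $\widehat\N$ and disjoint $B,C$, which also gives monotonicity in $B$. The other conditions are clear.

The subalgebras $\N((0,\infty),B)\vee\N((0,\infty),C)$ and $\N((0,\infty),B\cup C)$ of $\M$ are invariant under the modular group. By Lemma \ref{l:basic}, both generate $\cH_{B\cup C}$ from $\Om$, so they coincide by Theorem \ref{t:modular}(1). Thus (H2) holds for right half-lines. It follows that $\widehat\N(I,B)\vee\widehat\N(I,C)\subseteq\widehat\N(I,B\cup C)$ for $I=(a,b)$.

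For the converse, work on $\cH_{B\cup C}=\cH_B\otimes\cH_C$. There $y\in\N(\R,B)$ acts as $y\otimes1$, and $z\in\N(\R,C)$ of parity $k\in\{0,1\}$ acts as $\Theta^k\otimes z$. The algebra $\widehat\N(I,B\cup C)$ is invariant under the gradings of both factors. It is therefore enough to consider an element $x$ having parities $(j,k)$ for these gradings. Then $x=\tilde x(\Theta^k\otimes1)$, with $\tilde x\in\N((a,\infty),B)\,\bar\otimes\,\N((a,\infty),C)$. For $y\in\N((b,\infty),B)$ and $z\in\N((b,\infty),C)$ of parity $l$, the graded commutation relations of $x$ become
$$(y\otimes1)\tilde x=(-1)^{jl}\,\tilde x(y\otimes1),\qquad(1\otimes z)\tilde x=(-1)^{kl}\,\tilde x(1\otimes z).$$
So the slices of $\tilde x$ by normal functionals lie in $\widehat\N(I,B)$ and $\widehat\N(I,C)$, respectively. The commutation theorem for tensor products gives $\tilde x\in\widehat\N(I,B)\,\bar\otimes\,\widehat\N(I,C)$. Since $\tilde x$ has parities $(j,k)$, it is a limit of sums of elementary tensors with these parities. Hence $x\in\widehat\N(I,B)\vee\widehat\N(I,C)$.
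\end{proof}

\section{Null planes in Minkowski space}\label{s:plane}

Let $n=d-2\geq1$. We use the coordinates $u=x^0-x^1$, $v=x^0+x^1$ and $y\in\R^n$, and identify the null plane $u=0$ with $\R\times\R^n$. Now $Y=\R^n$, with the Boolean algebra generated by the half-open boxes, bounded or not.

\subsection{Homogeneous nets}\label{s:hom}

A net over $\R^n$ is \emph{homogeneous} if two conditions hold. First, $\N(I,B)$ is generated by the algebras $\N(I,C)$ with $C\subseteq B$ bounded. Second, there is a strongly continuous unitary representation $\tau$ of $\R^n$ which fixes $\Om$, commutes with $U$ and $\Theta$, and satisfies $\tau(c)\N(I,B)\tau(c)^*=\N(I,B+c)$.

\begin{lem}\label{l:H4}
A homogeneous net satisfying (H1)--(H3) also satisfies (H4).
\end{lem}

\begin{proof}
Let $\xi\perp\Om$ be a unit vector and let $\ep>0$. Choose a bounded box $C$ with $\norm{\xi-p_C\xi}<\ep$. Then $\norm{p_{C^c}\xi}<\ep$. Choose $m>\ep^{-2}$ distinct points $c_j$ with $\norm{\tau(c_j)\xi-\xi}<\ep$. If $B$ has sufficiently small diameter, the sets $B+c_j$ are disjoint, so the vectors $p_{B+c_j}\xi$ are orthogonal. One of them has norm less than $\ep$, and for that index
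$$\norm{p_B\xi}=\norm{p_{B+c_j}\tau(c_j)\xi}<2\ep .$$
Now partition $C$ into small boxes. Further refinement can only decrease the norms.
\end{proof}

\begin{thom}
Let $\N$ be a homogeneous horizon net over $\R^{d-2}$, $d\geq3$. There are unique $\nu_0,\nu_1\in\{0,1,\dots,\infty\}$ such that $\cH$ is the vacuum Fock space of $\nu_0$ real Bose fields $J_j$ and $\nu_1$ real Fermi fields $\Psi_j$, covariant under translations, with
\begin{align*}
[J_j(v,y),J_k(v',y')]&=i\delta_{jk}\,\delta'(v-v')\,\delta(y-y'),\\
\{\Psi_j(v,y),\Psi_k(v',y')\}&=\delta_{jk}\,\delta(v-v')\,\delta(y-y'),
\end{align*}
and each $\N((a,\infty),B)$ is generated by these fields smeared in $(a,\infty)\times B$.
\end{thom}

\begin{proof}
On $\h$ the projections $p_B$ are finitely additive. Riemann sums therefore define a representation of $C_0(\R^n)$ on $\h$. By homogeneity it is nondegenerate and covariant under $\tau$. The Stone--von Neumann--Mackey theorem \cite{Mackey} gives
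$$\h=L^2(\R^n)\otimes\fk=L^2(\R^n;\fk),$$
where functions act by multiplication and $\tau$ acts by translation. Squeezing the indicator function of a bounded box between continuous functions shows that $p_B$ is multiplication by $1_B$, first for bounded $B$ and then for all $B$.

A bounded real-linear operator on $\h$ which commutes with all $p_B$ and $\tau(c)$ is decomposable with constant fibres, so it acts on $\fk$ alone. This applies to $U(a)$, to $\Theta$, and to the real-orthogonal projection onto $H(I)$. Hence there are closed real subspaces $H_\fk(I)\subseteq\fk$ with
\begin{equation}\label{e:fibre}
H(I,B)=L^2(B;H_\fk(I)),
\end{equation}
for bounded and unbounded intervals $I$.

As $\Om$ is cyclic and separating for $\M=\cR(H((0,\infty)))$, the subspace $H_+=H_\fk((0,\infty))$ is standard: $H_++iH_+$ is dense in $\fk$ and $H_+\cap iH_+=0$. Moreover $U(a)H_+\subseteq H_+$ for $a\geq0$, and the generator is positive and injective on $\fk$. Such a pair $(H_+,U)$ is called a nondegenerate standard pair. Every nondegenerate standard pair is a multiple of a unique irreducible one, whose generator has simple spectrum \cite[\S2]{LW}. The irreducible pair is realized by the one-particle space of the chiral $U(1)$-current, and also by that of the real chiral fermion. In both cases $H_+$ comes from the real test functions supported in $(0,\infty)$.

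Use the first realization for the even part of $\fk$ and the second for the odd part. Theorem \ref{t:main} and \eqref{e:fibre} then give the required fields. The numbers $\nu_0$ and $\nu_1$ are the spectral multiplicities of $P$ on the two parts of $\fk$. For the free net the first chaos is the one-particle space, so they are uniquely determined by $\N$.
\end{proof}

Since the half-line algebras are those of free fields, so are their relative commutants. These are the algebras assigned to bounded intervals in lightfront holography \cite{Schroer02}.

\subsection{Scale invariant theories}\label{s:scale}

Let $O\mapsto\A(O)$ be a graded-local net of von Neumann algebras on the double cones of $\R^d$. Assume that it is covariant under a strongly continuous unitary representation $\cU$ of the covering of the Poincar\'e group, extended by dilations. The representation commutes with the grading, has positive energy, and fixes $\Om$. Let $W=\{u<0<v\}$ be the standard wedge, and let $\A(W)$ be generated by the double cones inside it. We assume the following two properties.
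\begin{itemize}
\item (Bisognano--Wichmann \cite{BW}) The vector $\Om$ is cyclic and separating for $\A(W)$, and the modular group is the group of boosts $\Lambda(\lambda)$ implementing $(u,v,y)\mapsto(u/\lambda,\lambda v,y)$.
\item (Haag--Swieca \cite{HS}) For every double cone $O$ and every $E>0$, the set of vectors $1_{\{P^0\leq E\}}x\Om$ with $x\in\A(O)$, $\norm x\leq1$, is relatively compact. Here $P^0$ is the Hamiltonian.
\end{itemize}
Write $P$, $\bar P$ and $P_\perp$ for the generators of the translations in $v$, $u$ and $y$. Then $P^0=P+\bar P$, and the squared mass is $M^2=4P\bar P-|P_\perp|^2$. The null plane is preserved by the boosts, the dilations, and the null rotations. The latter act on it by $(v,y)\mapsto(v+b\cdot y,y)$, and we denote their unitaries by $\rho(b)$, $b\in\R^n$.

A \emph{null quantization} of $\A$ is a homogeneous horizon net $\N$ on the same Hilbert space, with the same vacuum, grading and translations, such that for bounded $B$ and $C$:
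\begin{enumerate}
\item $\N(I,B)\subseteq\A(O)$ whenever the double cone $O$ contains the closure of $I\times B$;
\item $\cU(g)\N(I,B)\cU(g)^*\subseteq\N(J,C)$ whenever $g$ is a boost, dilation or null rotation with $g(I\times B)\subseteq J\times C$.
\end{enumerate}
The cyclicity of $\Om$ for $\N$ on the whole Hilbert space plays the role of Wall's determinism axiom. The free scalar field is the basic example; see \cite{MTW}.

\begin{tscale}
Let $\A$ be a Poincar\'e and dilation covariant net in dimension $d\geq3$ with the Bisognano--Wichmann property and Haag--Swieca compactness. If $\A$ admits a null quantization, then its Poincar\'e representation is the second quantization of a representation of mass zero, and all of its wedge algebras are second quantization algebras.
\end{tscale}

In four dimensions, massless particles are known not to scatter in dilation invariant theories \cite{BF}, and to be free in conformal ones \cite{Tanimoto}. Here no particles are assumed, and the main point is to show that the first chaos has mass zero. The last step is an argument of Jost--Schroer type (cf.\ \cite{Mund}).

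\begin{proof}
\textbf{Step 1: the wedge algebra.} For $I\subseteq(0,\infty)$, bounded $B$ and $\ep>0$, the closure of $I\times B$ lies in a double cone inside the translated wedge $\{u<\ep,\ v>-\ep\}$. By continuity of the translations, $\M\subseteq\A(W)$. The algebra $\M$ is boost invariant and has $\Om$ as a cyclic vector. Theorems \ref{t:modular}(1) and \ref{t:main} give
\begin{equation}\label{e:wedge}
\A(W)=\M=\cR(H((0,\infty))).
\end{equation}
Boosts and null rotations commute with every $p_B$, and dilations permute these projections. All of them therefore preserve $\h$, which we write as $L^2(\R^n)\otimes\fk$ as in \S\ref{s:hom}.

\textbf{Step 2: null rotations act on $\h$ by $e^{i(b\cdot y)P}$.} Put $\rho_0(b)=e^{i(b\cdot y)P}$ on $\h$. Both $\rho(b)$ and $\rho_0(b)$ commute with $P$ and the $p_B$. Both satisfy the relation $\rho(b)\tau(c)=U(b\cdot c)\tau(c)\rho(b)$. Hence $r(b)=\rho_0(b)^*\rho(b)$ is a unitary group acting on $\fk$ alone.

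Let $\overline I\subseteq J$, and let $B$ be a sufficiently small box around $0$. Covariance and \eqref{e:fibre} give $r(b)H(I,B)\subseteq H(J,B)$, so $r(b)H_\fk(I)\subseteq H_\fk(J)$. The spaces $H_\fk(I)$ with $\overline I\subseteq(0,\infty)$ have dense union in $H_\fk((0,\infty))$, by continuity of $U$. Thus the group $r$ preserves $H((0,\infty))$.

By \eqref{e:wedge}, the second quantization of $r(b)$ normalizes $\A(W)$. It also fixes $\Om$, so it commutes with the modular group $\Lambda$. On the other hand $\Lambda(\lambda)r(b)\Lambda(\lambda)^*=r(\lambda b)$, since this relation holds for $\rho$ and for $\rho_0$. Letting $\lambda\to0$ gives $r(b)=1$.

Let $F$ be a bounded Borel function. The compression $QF(M^2)Q$ commutes with $P$, $\tau(c)$ and $\rho(b)=e^{i(b\cdot y)P}$. As $P$ is injective on $\h$, it commutes with the functions of $y$, and so acts on $\fk$ alone. Consequently, the spectral measure of $M^2$ in a vector $f\otimes w$ with $\norm f=1$ does not depend on $f$.

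\textbf{Step 3: $\h\subseteq\ker M^2$.} Let $D(s)$ implement $(u,v,y)\mapsto(s^2u,v,sy)$, which is a dilation followed by a boost. It commutes with $P$, normalizes $\N(I)$, and satisfies $D(s)^*M^2D(s)=s^{-2}M^2$. It conjugates $p_B$ to $p_{sB}$ and $\tau(c)$ to $\tau(sc)$. On $\h$ it therefore has the form $\delta(s)\otimes V(s)$, where $(\delta(s)f)(y)=s^{-n/2}f(y/s)$. The unitary group $V$ commutes with $P$ and $\Theta$ and preserves each $H_\fk(I)$.

Fix a bounded box $B$, a real unit vector $f\in L^2(B)$, and a homogeneous unit vector $w\in H_\fk(I)$. For $s\geq1$ put
$$\xi_s=f\otimes V(s)w=D(s)\big(\delta(1/s)f\otimes w\big)\in H(I,B).$$
The joint distribution of $P$ and $P_\perp$ in $\xi_s$ is independent of $s$, and gives no weight to $P=0$. By Step 2, the distribution of $M^2$ in $\xi_s$ is that of $s^{-2}M^2$ in $\xi_1$. Since $P^0=P+(M^2+|P_\perp|^2)/4P$ on $\Om^\perp$, it follows that
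$$\lim_{E\to\infty}\ \sup_{s\geq1}\norm{1_{\{P^0>E\}}\xi_s}=0 .$$
By Theorem \ref{t:main}, the operators $\lambda^{-1}\sin(\lambda\phi(\xi_s))$ belong to one fixed double cone algebra and have norm at most $1/\lambda$. They map $\Om$ to within $\lambda^2\norm{\phi(\xi_s)^3\Om}/6\leq\lambda^2$ of $\xi_s$. Haag--Swieca compactness now shows that $\{\xi_s\mid s\geq1\}$ is totally bounded.

Choose $t_j\to\infty$ such that $V(t_j)w$ converges and $s_j=t_{j+1}/t_j\to\infty$. Then $V(s_j)w\to w$, so $\xi_{s_j}\to\xi_1$. But the distribution of $M^2$ in $\xi_{s_j}$ converges weakly to the point mass at $0$. Hence $\xi_1\in\ker M^2$. These vectors are total in $\h$.

\textbf{Step 4: second quantization.} We first prove the following claim. \emph{Let $g$ be a Poincar\'e transformation with $\cU(g)\h=\h$, and let $\xi\in\h$ be homogeneous. If $T=\cU(g)\phi(\xi)\cU(g)^*$ is affiliated with $\M$, then $T=\phi(\cU(g)\xi)$.}

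The vector $\xi'=T\Om=\cU(g)\xi$ belongs to $\h$ and is a limit of vectors $x\Om$ with $x=x^*\in\M$. So $\xi'\in H((0,\infty))$, and $\phi(\xi')$ is also affiliated with $\M$. The operators $T$ and $\phi(\xi')$ have the same parity and agree on $\Om$. For homogeneous $\eta\in H((-\infty,0))$, both graded commute with $\lambda^{-1}\sin(\lambda\phi(\eta))$. This operator converges to $\phi(\eta)$ on finite-particle vectors as $\lambda\to0$. Since $T$ is closed, induction on $k$ shows that $T$ is defined and agrees with $\phi(\xi')$ on all vectors $\phi(\eta_1)\cdots\phi(\eta_k)\Om$. By Lemma \ref{l:basic}(1), $H((-\infty,0))$ is total in $\h$, so these vectors span a core for $\phi(\xi')$. Both operators are self-adjoint, and the claim follows.

Note that if $\cU(g)\phi(\xi)\cU(g)^*=\phi(\cU(g)\xi)$ for a total set of homogeneous $\xi\in\h$, then $\cU(g)$ is second quantized. To see this, apply $\cU(g)$ to the vectors $\phi(\xi_1)\cdots\phi(\xi_k)\Om$.

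By Step 3, $\bar P=|P_\perp|^2/4P$ on $\h$, so all spacetime translations preserve $\h$. Apply the claim to a translation which maps $W$ into itself and to $\xi\in H((0,\infty))$. It shows that these translations are second quantized, and they generate all translations.

For $m\geq2$ massless particles, the total mass vanishes only if their ratios $P_\perp/P$ all coincide. This is a null set, because $P_\perp$ acts on the factor $L^2(\R^n)$ with absolutely continuous spectrum and $n\geq1$. Hence $\ker M^2=\C\Om\oplus\h$, and $\h$ is Poincar\'e invariant.

Finally, let $g$ be any Poincar\'e transformation, and let $\xi\in H(I,B)$ be homogeneous, with $B$ bounded. Then $\phi(\xi)$ is affiliated with a double cone algebra $\A(O)$. Choose a translation $z$ with $zgO\subseteq W$. The claim applies to $zg$, and conjugating back by $\cU(z)$ gives $\cU(g)\phi(\xi)\cU(g)^*=\phi(\cU(g)\xi)$. Thus $\cU(g)$ is second quantized. By \eqref{e:wedge},
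$$\A(gW)=\cR\big(\cU(g)H((0,\infty))\big).$$
This completes the proof.
\end{proof}

\section{Outlook}\label{s:outlook}

We close with three questions which our results do not answer.
\begin{itemize}
\item Ultralocality is a hypothesis throughout. For an arbitrary Haag--Kastler net in $d\geq4$, we expect the algebras of bounded subsets of a null plane to be the fixed points of a free horizon net under a compact group. A proof would require reconstructing the charged sectors of the null plane net.
\item We have not constructed a null quantization of any interacting model. Superrenormalizable theories such as $\varphi^4_3$ are the natural candidates. Theorem \ref{t:hom} determines what their horizon algebras would have to be.
\item On a dynamical horizon, or in the presence of a transverse cutoff, (H2) and (H4) can hold only approximately. The constants in Proposition \ref{p:uniform} and Lemma \ref{l:PW} do not depend on the net, which suggests that Theorem \ref{t:main} has a quantitative version in that setting.
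\end{itemize}

\end{document}
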